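\documentclass[10pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{babel}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{\em Example\/}
\numberwithin{equation}{section}

\newcommand{\pr}{{\em Proof:\ }}
\newcommand{\qed}{\hfill\vrule height 5pt width 5pt depth 0pt\par\smallskip}
\newcommand{\ot}{\otimes}
\newcommand{\ui}{^{(1)}}
\newcommand{\uii}{^{(2)}}
\newcommand{\uz}{^{\langle 0\rangle}}
\newcommand{\uo}{^{\langle 1\rangle}}
\newcommand{\lz}{_{\langle 0\rangle}}
\newcommand{\lo}{_{\langle 1\rangle}}
\newcommand{\ra}{\triangleleft}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\End}{\mathrm{End}}
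\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\co}{^{co}}
\newcommand{\wh}{\widehat}
\newcommand{\lt}{\widetilde{\lambda}}

\begin{document}

\title{\bf The range of the Kreimer-Takeuchi theorem for Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated projective $\times_R$-Hopf algebra. The
integrals on $H$ determine a left ideal $I$ and a right ideal $J$ in $R$. We
prove that surjectivity of the canonical map implies its bijectivity, for all
$H$-comodule algebras, if and only if $R/I\ot_Z R/J=0$, where $Z$ is the
algebra of coinvariants in $R$. This fails for a nine dimensional example. The
full Kreimer-Takeuchi theorem, including finitely generated projectivity over
the coinvariants on both sides, holds for a $\times_R$-Hopf algebra if and only
if its co-opposite is Hopf as well and its four $R$-module structures are all
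finitely generated and projective.

For Hopf algebroids with an antipode, we prove the left and the right half of
B\"ohm's characterization of Galois extensions without assuming the antipode
to be bijective. In both halves, surjectivity of the canonical map is one of
the equivalent conditions, with no flatness assumption on the comodule algebra.
The left half implies the right one. The converse holds for all extensions
exactly when the antipode is bijective.
\end{abstract}

\section{Introduction}

Let $H$ be a finitely generated projective Hopf algebra over a commutative ring
$k$ and let $A$ be an $H$-comodule algebra with coinvariant subalgebra $B$.
Kreimer and Takeuchi \cite{KT} proved that if the canonical map
$A\ot_BA\to A\ot_kH$ is surjective, then it is bijective and $A$ is finitely
generated and projective over $B$ on both sides. Cohen, Fischman and Montgomery
\cite{CFM} characterized such extensions by means of Morita theory. The
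implication from surjectivity to bijectivity was extended to co-Frobenius Hopf
algebras in \cite{BDR} and to entwining structures in \cite{SS}.

Over a non-commutative base algebra these questions were studied by B\"ohm
\cite{Gal}. She considered a Hopf algebroid $\calH=(\calH_L,\calH_R,S)$ with a
bijective antipode, whose four module structures over the base algebra are
finitely generated and projective. Her main result (\cite{Gal}, Theorem 5.4) is
the equivalence of ten conditions on an $\calH$-extension $B\subset A$, five
referring to $\calH_R$ and five to $\calH_L$. Among them are the two Galois
properties. She also proved that surjectivity of the canonical map suffices,
provided that the coinvariants of $A\ot_kA$ are given by $A\ot_kB$, e.g.\ if
$A$ is $k$-flat (\cite{Gal}, Corollary 4.3). For the smaller class of Frobenius
Hopf algebroids, B\'alint and Szlach\'anyi obtained this with no assumption on
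$A$ (\cite{BS}, Proposition 3.2 and Theorem 3.3). In the Schneider type theorem
of \cite{ABM}, finiteness of $\calH$ is traded for relative injectivity of $A$
and a splitting condition.

Galois extensions make sense also for the $\times_R$-Hopf algebras of
Schauenburg \cite{Sch}, which need not have an antipode; see Han and
Schauenburg \cite{HS}. We show that in this generality the Kreimer-Takeuchi
theorem is false, even in finite dimensions (Example \ref{ex}), and we
determine exactly when it is true. The answer contains the above results of
\cite{Gal} as special cases.

In Section \ref{sec:int} the integrals on a $\times_R$-Hopf algebra $H$ are used
to define a left ideal $I$ and a right ideal $J$ in $R$.

In Section \ref{sec:KT} we prove that every surjective canonical map is
bijective provided that $R/I\ot_ZR/J=0$, where $Z$ is the algebra of
coinvariants in $R$. This needs neither finiteness nor flatness. Theorem
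\ref{crit} states that in the finitely generated projective case the condition
is also necessary. The proof constructs a square-zero extension of a matrix-like
comodule algebra to which only few coinvariants can be lifted.

In Section \ref{sec:Morita} the Morita theoretic characterization of Galois
extensions is shown to hold if and only if $J=R$, or equivalently, one of the
$R$-module structures of $H$ is flat (Theorem \ref{left}). The
$\times_R$-Hopf algebras for which the Kreimer-Takeuchi theorem holds in its
full, two-sided form are described in Theorem \ref{full}.

In Section \ref{sec:hgd} we return to Hopf algebroids with an antipode. Theorem
\ref{hgd} removes the assumption on $A\ot_kA$ from the results of \cite{Gal},
proves both of their halves for an arbitrary antipode, and identifies the one
implication for which bijectivity of the antipode is needed.

Some of our tools are well known. Building dual bases from integrals is the
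original method of \cite{KT}, used also in \cite{BS}. The Hopf module structure
on the dual goes back to Larson and Sweedler; for versions over a
non-commutative base see \cite{Int,Ch}. The passage from left to right comodules
behind Lemma \ref{bar} can be found in \cite{BB,CGK,HS}.

\smallskip

All algebras below are associative and unital, over a fixed commutative ring
$k$.

\section{Preliminaries}

\subsection{Bialgebroids and comodule algebras}

A {\em right bialgebroid} $H=(H,R,s,t,\gamma,\pi)$ consists of algebra maps
$s:R\to H$ and $t:R^{op}\to H$ with commuting images and an $R$-coring
$(H,\gamma,\pi)$ on the bimodule $r\cdot h\cdot r'=hs(r')t(r)$. Writing
$\gamma(h)=h\ui\ot h\uii$, one requires that
$s(r)h\ui\ot h\uii=h\ui\ot t(r)h\uii$, that $\gamma$ is unital and
multiplicative, that $\pi(1)=1$, and that
$\pi(s(\pi(h))g)=\pi(hg)=\pi(t(\pi(h))g)$. Then
$r\ra h:=\pi(s(r)h)=\pi(t(r)h)$ is a right $H$-action on $R$, with
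$r\ra s(r')=rr'$ and $r\ra t(r')=r'r$. The co-opposite
$H_{cop}=(H,R^{op},t,s,\gamma^{op},\pi)$ is a right bialgebroid too.

The four $R$-modules given by multiplication with $s(R)$ and $t(R)$ are denoted
by $H_s$, $H_t$, ${}_sH$ and ${}_tH$. The index stands on the side of the
multiplication. For a right $R$-module $M$, the tensor product $M\ot_RH$ is
formed with $H_t$, and $M\ot_sH$ is formed with ${}_sH$. By $H\ot_tH$ we mean
the tensor product over the subalgebra $t(R)$.

A {\em comodule} means a right comodule $M$ of the coring $H$, with coaction
$\tau(m)=m\uz\ot m\uo$. We use the following facts, cf.\ (\cite{BB}, Section
2.3). The formula $rm:=m\uz(r\ra m\uo)$ makes $M$ an $R$-bimodule, such that
$$\tau(rmr')=m\uz\ot s(r)m\uo s(r'),\qquad
rm\uz\ot m\uo=m\uz\ot t(r)m\uo .$$
Colinear maps are bimodule maps. The category $\M^H$ of comodules is monoidal
via the tensor product over $R$ and the coaction
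$m\ot n\mapsto m\uz\ot n\uz\ot m\uo n\uo$. The unit is $R$, with coaction
$r\mapsto 1\ot s(r)$. The monoidal product of $M$ with the regular comodule $H$
is $M\ot_sH$. If $H_t$ is flat then kernels of colinear maps are subcomodules.

The elements of $M\co:=\{m\in M\mid\tau(m)=m\ot1\}$ are the {\em coinvariants}.
They commute with $R$ and correspond to the colinear maps $R\to M$. In
particular,
$$Z:=R\co=\{\,r\in R\mid s(r)=t(r)\,\}$$
is a central subalgebra of $R$.

An {\em $H$-extension} $B\subset A$ is given by a monoid $A$ in $\M^H$ (a
{\em comodule algebra}) and $B=A\co$. Note that $Z1_A\subseteq B$. The
$A$-bimodule $A\ot_RH$, with $a(a'\ot h)a''=aa'{a''}\uz\ot h{a''}\uo$, is an
$A$-coring, and
$$\can:A\ot_BA\to A\ot_RH,\qquad a\ot a'\mapsto a{a'}\uz\ot{a'}\uo$$
is a morphism of $A$-corings. The extension is {\em Galois} if $\can$ is
bijective. Right $A$-modules in $\M^H$ are the same as right comodules of the
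coring $A\ot_RH$. Their category is denoted by $\M^H_A$.

\subsection{$\times_R$-Hopf algebras}

For a right bialgebroid $H$ consider the maps
\begin{align*}
\alpha&:H\ot_tH\to H\ot_RH, & h\ot g&\mapsto hg\ui\ot g\uii,\\
\beta&:H\ot_sH\to H\ot_RH, & h\ot g&\mapsto g\ui\ot hg\uii .
\end{align*}
The first one is the canonical map of the $H$-extension $t(R)\subset H$. The
second one is, up to a flip, the map $\alpha$ of $H_{cop}$. It is also the
component at $X=H$ of the natural transformation
$$\psi_X:H\ot_RX\to X\ot_RH,\qquad h\ot x\mapsto x\uz\ot hx\uo
\qquad (X\in\M^H).$$
We call $H$ a {\em $\times_R$-Hopf algebra} if $\alpha$ is bijective. In this
case put $h^-\ot h^+:=\alpha^{-1}(1\ot h)$, so that
$\alpha^{-1}(g\ot h)=gh^-\ot h^+$. The right handed form of (\cite{Sch},
Proposition 3.7) gives
\begin{gather}
h^-h^{+(1)}\ot_R h^{+(2)}=1\ot_Rh,\qquad
h\ui h^{(2)-}\ot_th^{(2)+}=1\ot_th,\label{T1}\\
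t(r)h^-\ot_th^+=h^-\ot_th^+t(r),\qquad t(\pi(h^-))h^+=h,\label{T2}\\
(hg)^-\ot_t(hg)^+=g^-h^-\ot_th^+g^+,\qquad
\alpha^{-1}(1\ot s(r)t(r'))=s(r')\ot_ts(r),\label{T3}\\
h^-\ot_th^{+(1)}\ot_Rh^{+(2)}=h^{(1)-}\ot_th^{(1)+}\ot_Rh\uii .\label{T4}
\end{gather}
Let $\Hb$ denote the algebra $H^{op}$, regarded as an $R$-ring via $t$. Its
bimodule structure is $r\cdot h\cdot r'=t(r')ht(r)$. Products are always written
as products in $H$.

\begin{lemma}\label{bar}
Let $H$ be a $\times_R$-Hopf algebra.

{\em (1)} $\Hb$ is a comodule algebra via $h\mapsto h^+\ot h^-$, and
$\psi_{\Hb}$ is bijective.

{\em (2)} For any comodule $M$, the coinvariants of $M\ot_R\Hb$ are the elements
$\tau(m)$, $m\in M$. In particular, ${\Hb}\co=s(R)$.

{\em (3)} The canonical map of $\Hb$ is surjective (bijective) if and only if
$\beta$ is. As a left and as a right module over its coinvariants, $\Hb$ is
$H_s$ and ${}_sH$, respectively.
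\end{lemma}
\pr Let $\bar\alpha:\Hb\ot_RH\to H\ot_RH$ be the bijection
$h\ot g\mapsto\alpha(g\ot h)$.

(1) The coaction is right $R$-linear and multiplicative by \eqref{T3}. By
\eqref{T2} it is counital and induces the given left $R$-action. Applying
$\bar\alpha$ twice gives a bijection $\Hb\ot_RH\ot_RH\to H\ot_RH\ot_RH$,
$h\ot g\ot g'\mapsto gh\ui\ot g'h\uii\ot h^{(3)}$. By \eqref{T1}, it takes both
$h^{++}\ot h^{+-}\ot h^-$ and $h^+\ot h^{-(1)}\ot h^{-(2)}$ to $1\ot1\ot h$.
This proves coassociativity. Finally, $\psi_{\Hb}=\bar\alpha^{-1}$.

(2) As a $k$-module, $M\ot_R\Hb$ is $M\ot_RH$. Composition with
$M\ot\bar\alpha$ turns its coaction into $\tau\ot H$, and the map
$z\mapsto z\ot1$ into $M\ot\gamma$. The equalizer of $\tau\ot H$ and
$M\ot\gamma$ is $\tau(M)$.

(3) We have $\bar\alpha(\can(h\ot g))=\bar\alpha(g^+h\ot g^-)=\beta(g\ot h)$.
The last claim is immediate from (2).
\qed

\subsection{Morita theory for bialgebroid extensions}\label{ss:Mor}

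Let $H$ be a right bialgebroid such that $H_t$ is finitely generated and
projective, and let $B\subset A$ be an $H$-extension. Then $\M^H_A$ is the
category of right modules over the left dual ring $D$ of the coring $A\ot_RH$.
This ring is the smash product ${}^*H\ltimes A$ (\cite{Gal}, Lemma 5.1). We are
concerned with the following conditions.

\smallskip
(s) The canonical map is surjective.

(a) The extension $B\subset A$ is Galois.

(b) $A$ is a finitely generated projective left $B$-module, and the action of
$D$ gives an anti-isomorphism $D\to{}_B\End(A)$.

(c) $A$ is a generator in $\M^H_A$. That is, $M=M\co A$ for all $M\in\M^H_A$.

(d) The functor $(-)\co:\M^H_A\to\M_B$ is fully faithful.

(e) The connecting map $D\co\ot_BA\to D$, given by multiplication, is
surjective.
\smallskip

Conditions (a)--(e) are those of (\cite{Gal}, Theorem
5.4).\footnote{Finite generation is not mentioned in (b) in \cite{Gal}, but it
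has to be included, as in \cite{CFM,BS}. Indeed, let $W$ be an infinite
dimensional vector space in characteristic $\neq2$, and let the group of order
two act on $A=\End(W)$ by conjugation with $1-2e$, for an idempotent $e$ of rank
one. Then $B=eAe\times(1-e)A(1-e)$. The right $B$-module $A$ is projective and
its endomorphism ring $A\times A$ is the skew group algebra. But this module is
not finitely generated, so the extension is not Galois. For left modules, take
$A^{op}$.}
The next statement is a part of the Morita theory of corings \cite{CVW}.

\begin{prop}\label{Mor}
Conditions {\em (b)}, {\em (c)}, {\em (d)} and {\em (e)} are equivalent and they
imply {\em (a)}.
\end{prop}
\pr We have $\Hom_D(A,M)\simeq M\co$. Hence the image of the map in (e) is the
trace ideal of the $D$-module $A$, and (e) is equivalent to (c). A module is a
generator if and only if it is faithful, balanced, and finitely generated and
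projective over its endomorphism ring (\cite{AF}, Theorem 17.8). Thus (b) is
equivalent to (c). Condition (d) means bijectivity of the counit
$M\co\ot_BA\to M$ for all $M$. This implies (c), and follows from it by the
Gabriel-Popescu theorem. For $M=A\ot_RH$ the counit is the canonical map.
\qed

\section{Integrals and two ideals in the base algebra}\label{sec:int}

In this section $H$ is a $\times_R$-Hopf algebra. Let $U$ be the dual of $H_t$,
i.e.\ the set of $k$-linear maps $u:H\to R$ with $u(ht(r))=ru(h)$. An element
$u\in U$ acts on every comodule by
$$\wh u(m):=m\uz u(m\uo).$$
These operators commute with colinear maps. For an $H$-extension $B\subset A$,
the map $\wh u:A\to A$ is $B$-bilinear, because $B$ commutes with $R$. For
$u\in U$ and $h\in H$, define two further elements of $U$ by
$$u_h(x):=u(hx),\qquad (u\cdot h)(x):=u(xh^-)\ra h^+ .$$
The second one belongs to $U$ by \eqref{T2}. By \eqref{T3}, $u\cdot h$ is a right
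$H$-action, such that $(u\cdot s(r))(x)=u(x)r$ and
$(u\cdot t(r))(x)=u(xs(r))$. By \eqref{T1},
\begin{equation}\label{key}
(u\cdot g\uii)(xg\ui)=u(x)\ra g\qquad\textrm{for } x,g\in H.
\end{equation}

\begin{lemma}\label{theta}
Let $B\subset A$ be an $H$-extension, $M\in\M^H_A$ and $u\in U$. There is a
well defined map $\Theta_u:M\ot_RH\to M$,
$m\ot h\mapsto\wh{u\cdot h}(m)$. For $m\in M$, $a\in A$ and $h\in H$, it
satisfies
\begin{equation}\label{th}
\Theta_u(ma\uz\ot a\uo)=\wh u(m)a,\qquad
\Theta_u(m\uz\ot hm\uo)=(u\cdot h)(1)\,m .
\end{equation}
If $\can(\sum_ix_i\ot y_i)=1\ot h$, then
\begin{equation}\label{xy}
\wh{u_h}(a)=\sum_ix_i\wh u(y_ia),\qquad
\wh{u\cdot h}(a)=\sum_i\wh u(ax_i)y_i .
\end{equation}
\end{lemma}
\pr Both $mr\ot h$ and $m\ot ht(r)$ are sent to $m\uz(u\cdot h)(m\uo s(r))$, so
$\Theta_u$ is well defined. By \eqref{key},
$$\Theta_u(ma\uz\ot a\uo)
=m\uz a\uz(u\cdot a^{\langle2\rangle})(m\uo a\uo)
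=m\uz a\uz\big(u(m\uo)\ra a\uo\big)=\wh u(m)a .$$
Using \eqref{key} for $u\cdot h$ and $x=1$, we get
$\Theta_u(m\uz\ot hm\uo)=m\uz((u\cdot h)(1)\ra m\uo)$, which is the second
identity in \eqref{th}. To obtain \eqref{xy}, apply $A\ot u$ to
$\can(\sum x_i\ot y_ia)=a\uz\ot ha\uo$, and apply $\Theta_u$ to
$\can(\sum ax_i\ot y_i)=a\ot h$.
\qed

The {\em integrals} on $H$ are the elements of
$$\Lambda:=\{\,\lambda\in U\mid h\ui s(\lambda(h\uii))=t(\lambda(h))
\textrm{ for all }h\in H\,\}.$$
By coassociativity, $\wh\lambda(M)\subseteq M\co$ for any $\lambda\in\Lambda$ and
any comodule $M$. The integrals on $H_{cop}$ are precisely the colinear maps
$H\to R$. For $\lambda\in\Lambda$ put $\lt(h):=(\lambda\cdot h)(1)$. In the case
of a Hopf algebra, $\lt=\lambda\circ S$.

\begin{defi}\rm
The $k$-submodules of $R$ spanned by the elements $\lambda(h)$ and by the
elements $\lt(h)$, for $\lambda\in\Lambda$ and $h\in H$, are denoted by $I$ and
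$J$, respectively.
\end{defi}
Since $\lambda(ht(r))=r\lambda(h)$ and $\lt(hs(r))=\lt(h)r$, $I$ is a left ideal
and $J$ is a right ideal.

\begin{lemma}\label{tilde}
For $u\in U$ and $x,h\in H$,
\begin{equation}\label{col}
t(u(xh^-))h^+=h\uii t\big((u\cdot h\ui)(x)\big).
\end{equation}
For $\lambda\in\Lambda$, the operator $\wh\lambda$ on $\Hb$ is equal to
$s\circ\lt$, and $\lt:H\to R$ is colinear. If $\beta$ is bijective, then the
ideals associated to $H_{cop}$ satisfy $J\subseteq I_{cop}$ and
$J_{cop}\subseteq I$.
\end{lemma}
\pr Denote the left hand side of \eqref{col} by $F(h)$. Then
$\pi(F(h))=(u\cdot h)(x)$, and $\gamma(F(h))=F(h\ui)\ot h\uii$ by \eqref{T4}.
Applying $\pi\ot H$ to the latter equality gives \eqref{col}.

For $u=\lambda$ and $x=1$, the element $F(h)$ is $\wh\lambda(h)$, computed in
$\Hb$. It lies in ${\Hb}\co=s(R)$, so $F(h)=s(\pi(F(h)))=s(\lt(h))$. Now
\eqref{col} reads $s(\lt(h))=h\uii t(\lt(h\ui))$, which is the colinearity of
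$\lt$. Hence $\lt$ is an integral on $H_{cop}$ and $J\subseteq I_{cop}$. The
other inclusion follows by symmetry.
\qed

Suppose now that $H_t$ is finitely generated and projective, with a dual basis
$h=\sum_ie_it(u_i(h))$. Regard $U$ as a right $R$-module via $(ur)(h)=u(h)r$,
and identify $U\ot_RH$ with the module of endomorphisms of $H_t$, letting
$u\ot g$ act as $h\mapsto gt(u(h))$. Being the dual of the finitely generated
projective left comodule $H$, the module $U$ is a right comodule. Its coaction
is determined by
\begin{equation}\label{Uco}
u\uo t(u\uz(h))=\wh u(h)=h\ui s(u(h\uii))\qquad\textrm{for }h\in H .
\end{equation}
In particular, $U\co=\Lambda$ and $\tau(\pi)=\sum_iu_i\ot e_i$.

\begin{lemma}\label{dual}
Assume that $H_t$ is finitely generated and projective.

{\em (1)} For any element $m$ of a comodule $M$, the map $p_m:U\to M$,
$u\mapsto\wh u(m)$ is the unique colinear map taking $\pi$ to $m$. In
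particular, $U$ is projective in $\M^H$.

{\em (2)} The evaluation $\Hb\ot_RU\to R$, $h\ot u\mapsto u(h)$, and the element
$\sum_iu_i\ot e_i\in U\ot_R\Hb$ make $\Hb$ a dual of $U$ in the monoidal
category $\M^H$. Every colinear map $\Hb\to R$ belongs to $\Lambda$.

{\em (3)} There is a surjective colinear map $p:P\to\Hb$ such that
$p(P\co)=s(J)$.
\end{lemma}
\pr (1) By \eqref{Uco},
$\tau(\wh u(m))=m\uz\ot\wh u(m\uo)=m\uz u\uz(m\uo)\ot u\uo$, so $p_m$ is
colinear. Uniqueness follows from $\wh u(\pi)=\sum_iu_i\,u(e_i)=u$.

(2) The left $R$-action on $U$ is
$$(ru)(h)=u\uz(h)(r\ra u\uo)=r\ra\wh u(h)=\pi(s(r)h\ui)u(h\uii)=u(t(r)h).$$
Hence the evaluation is a well defined bimodule map. It is colinear, since by
\eqref{Uco} and \eqref{T1}
$$h^-u\uo t(u\uz(h^+))=h^-h^{+(1)}s(u(h^{+(2)}))=s(u(h)).$$
The element $\sum u_i\ot e_i=\tau(\pi)$ is coinvariant by Lemma \ref{bar} (2).
The triangle identities are the dual basis property. A colinear map
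$f:\Hb\to R$ is left $R$-linear, so $f\in U$. Moreover,
$f=(U\ot f)(\sum u_i\ot e_i)$ is coinvariant.

(3) Let $P$ be a direct sum of copies of $U$, indexed by a set of elements $h$
spanning $\Hb$ over $k$, and let $p$ have components $p_h$. By Lemma
\ref{tilde}, $p_h(\lambda)=s(\lt(h))$ for $\lambda\in\Lambda$.
\qed

\section{A criterion for surjective canonical maps to be bijective}
\label{sec:KT}

We begin with sufficiency, which holds for arbitrary $\times_R$-Hopf algebras.

\begin{prop}\label{suff}
Let $H$ be a $\times_R$-Hopf algebra such that $R/I\ot_ZR/J=0$. Then every
$H$-extension $B\subset A$ with a surjective canonical map is Galois.
\end{prop}
\pr Let $K$ be the kernel of $\can$, an $A$-subbimodule of $A\ot_BA$. For any
$u\in U$, the two maps
\begin{equation}\label{kill}
a\ot a'\mapsto a\wh u(a'),\qquad a\ot a'\mapsto\wh u(a)a'
\end{equation}
vanish on $K$, being equal to $(A\ot u)\circ\can$ and $\Theta_u\circ\can$.

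Take $z=\sum_ja_j\ot a_j'\in K$. Since $\can$ is a coring map, the element
$\sum_ja_j\ot1\ot a_j'$ of $A\ot_BA\ot_BA$ lies in the kernel of
$\can\ot_A\can$. Since $\can$ is surjective, this kernel is the sum of the
images of $K\ot_BA$ and $A\ot_BK$.

Fix $\lambda\in\Lambda$ and $h\in H$, and choose $x_i,y_i\in A$ with
$\can(\sum x_i\ot y_i)=1\ot h$. Consider the following two maps
$A\ot_BA\ot_BA\to A\ot_BA$:
\begin{align*}
\Xi(a\ot a'\ot a'')&:=a\wh{\lambda_h}(a')\ot a''
=\sum_iax_i\ot\wh\lambda(y_ia')a'',\\
\Xi'(a\ot a'\ot a'')&:=a\ot\wh{\lambda\cdot h}(a')a''
=\sum_ia\wh\lambda(a'x_i)\ot y_ia''.
\end{align*}
The second expressions follow from \eqref{xy} and $\wh\lambda(A)\subseteq B$.
In view of \eqref{kill}, the first expression for $\Xi$ shows that it vanishes
on $K\ot_BA$, and the second one shows that it vanishes on $A\ot_BK$. The same
holds for $\Xi'$, with the roles of the two expressions interchanged. Evaluating
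$\Xi$ and $\Xi'$ on $\sum_ja_j\ot1\ot a_j'$, we obtain
$$\sum_ja_j\lambda(h)\ot a_j'=0,\qquad\sum_ja_j\ot\lt(h)a_j'=0 .$$
As $B$ commutes with $R$, the operators $a\ot a'\mapsto ar\ot r'a'$ are well
defined on $A\ot_BA$. As $Z1_A\subseteq B$, it follows that
$r\ot r'\mapsto\sum_ja_jr\ot r'a_j'$ induces a map
$R/I\ot_ZR/J\to A\ot_BA$. It takes $1\ot1$ to $z$, so $z=0$.
\qed

For a Hopf algebra over a field $k$ with a non-zero integral we have $I=k$. Thus
Proposition \ref{suff} contains the corresponding result of \cite{BDR}.

For the converse we need a supply of comodule algebras. Let $H_t$ be finitely
generated and projective. By Lemma \ref{dual} (2), the comodule
$V':=\Hb\oplus R$ is a dual of $V:=U\oplus R$, with evaluation
$\langle(h,r),(u,r')\rangle=u(h)+rr'$. Therefore
$$E:=V\ot_RV'=\begin{pmatrix}U\ot_R\Hb&U\\ \Hb&R\end{pmatrix},\qquad
(v\ot w)(v'\ot w'):=v\langle w,v'\rangle\ot w'$$
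is a comodule algebra. We write $a_{ij}$ for the matrix entries of $a\in E$, so
that
\begin{equation}\label{22}
(aa')_{22}=a'_{12}(a_{21})+a_{22}a'_{22}.
\end{equation}
The unit of the corner $R$ is a coinvariant idempotent $e\in E$, and $EeE=E$.
For any comodule $X$, the comodule $E(X):=V\ot_RX\ot_RV'$ is an $E$-bimodule in
$\M^H$, with $eE(X)e=X$.

\begin{lemma}\label{E}
The canonical map of $E$ is surjective. If $A\to E$ is a surjective morphism of
comodule algebras whose kernel $N$ satisfies $N^2=0$, then the canonical map of
$A$ is surjective too.
\end{lemma}
\pr Regard $h\in\Hb$ and $\pi\in U$ as off-diagonal elements of $E$. By
\eqref{Uco},
\begin{equation}\label{hpi}
\can(h\ot\pi)=e\ot\pi\uo t(\pi\uz(h))=e\ot h .
\end{equation}
The image of $\can$ is an $E$-subbimodule, so it contains
$E(e\ot H)E=(E\ot_RH)eE$. This is all of $E\ot_RH$, because $EeE=E$.

Put $C:=A\ot_RH$. Then $C/NC=E\ot_RH$. So the image $Y$ of the canonical map of
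$A$ is a left $A$-submodule with $Y+NC=C$. Hence $C=Y+NY+N^2C=Y$.
\qed

\begin{theorem}\label{crit}
Let $H$ be a $\times_R$-Hopf algebra such that $H_t$ is finitely generated and
projective. Then every $H$-extension with a surjective canonical map is Galois
if and only if $R/I\ot_ZR/J=0$.
\end{theorem}
\pr In view of Proposition \ref{suff}, only necessity has to be proven. Take
$p:P\to\Hb$ as in Lemma \ref{dual} (3). It induces a surjective morphism
$E(p):E(P)\to E(\Hb)$ of $E$-bimodules in $\M^H$. The element
$$y:=\sum_iu_i\ot e_i\ot1\ \in\ U\ot_R\Hb\ot_RR\ \subseteq\ E(\Hb)$$
is coinvariant and satisfies $ey=0$ and $ye=y$. Equip $E\oplus E(P)$ with the
product $(a,n)(a',n')=(aa',an'+na')$, and put
$$A:=\{\,(a,n)\in E\oplus E(P)\mid E(p)(n)=ay-ya\,\}.$$
The map $a\mapsto ay-ya$ is a colinear derivation vanishing on $R1_E$. Hence $A$
is an $R$-subring and a subcomodule, so it is a comodule algebra. The projection
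$A\to E$ is surjective and its kernel $N$ has square zero. By Lemma \ref{E}, the
canonical map of $A$ is surjective. By assumption it is then bijective.

Let $(b,n)\in B:=A\co$. Then $b$ and $n$ are coinvariant, hence so is
$ene\in P$. Moreover,
$$p(ene)=e(by-yb)e=eby=\sum_ie_it(u_i(b_{21}))=b_{21}.$$
We conclude that
\begin{equation}\label{small}
b_{12}\in\Lambda,\qquad b_{21}\in s(J),\qquad b_{22}\in Z .
\end{equation}
By the colinearity of $\lt$ we have $u(s(\lt(h)))=\lt(h\ui)u(h\uii)\in J$, for
all $u\in U$, $\lambda\in\Lambda$ and $h\in H$. So \eqref{22} and \eqref{small}
give, for all $a\in E$,
$$(ab)_{22}\in a_{22}b_{22}+I,\qquad(ba)_{22}\in b_{22}a_{22}+J .$$
Consequently, there is a well defined map
$$\chi:A\ot_BA\to R/I\ot_ZR/J,\qquad(a,n)\ot(a',n')\mapsto a_{22}\ot a'_{22}.$$
It vanishes on $N(A\ot_BA)$. Since $\can$ is an isomorphism of left
$A$-modules, $\chi$ factorizes through the composite
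$$A\ot_BA\stackrel{\can}{\longrightarrow}A\ot_RH\longrightarrow E\ot_RH .$$
Lift the elements $e$, $1_H\in\Hb$ and $\pi\in U$ of $E$ to elements $e'$, $h'$
and $\pi'$ of $A$. By \eqref{hpi}, this composite takes both $e'\ot e'$ and
$h'\ot\pi'$ to $e\ot1_H$. Therefore
$1\ot1=\chi(e'\ot e')=\chi(h'\ot\pi')=0$. As an $R$-bimodule, $R/I\ot_ZR/J$ is
generated by $1\ot1$, so it is zero.
\qed

\section{Morita theory and projectivity over the coinvariants}
\label{sec:Morita}

We turn to the conditions listed in Section \ref{ss:Mor}.

\begin{theorem}\label{left}
For a $\times_R$-Hopf algebra $H$ such that $H_t$ is finitely generated and
projective, the following are equivalent.

{\em (i)} The module ${}_tH$ is flat.

{\em (ii)} $J=R$.

{\em (iii)} For every $H$-extension, the six conditions {\em (s)} and
{\em (a)--(e)} are equivalent.

\noindent
In this case ${}_tH$ is finitely generated and projective.
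\end{theorem}
\pr (i)$\Rightarrow$(ii) The action $u\cdot h$ makes the comodule $U$ an object
of $\M^H_H$. Indeed, for $x\in H$,
$$u\uo h\uii t\big((u\uz\cdot h\ui)(x)\big)=u\uo t(u\uz(xh^-))h^+
=\wh u(xh^-)h^+=\wh{u\cdot h}(x),$$
by \eqref{col}, \eqref{Uco}, and \eqref{xy} for $A=H$. By \eqref{Uco} this says
that $\tau(u\cdot h)=u\uz\cdot h\ui\ot u\uo h\uii$.

If an extension $B\subset A$ is Galois and $A$ is a flat left $B$-module, then
$A$ is a generator of the comodules of the coring $A\ot_RH$ (\cite{BW}, 28.19).
Applied to $t(R)\subset H$, this gives $U=\Lambda\cdot H$. Write
$\pi=\sum_j\lambda_j\cdot h_j$ and evaluate at $1_H$, to see that $1\in J$.

(ii)$\Rightarrow$(iii) By Proposition \ref{Mor}, it suffices to deduce (c) from
(s). Let $M\in\M^H_A$. By (s), $M\ot_RH$ is spanned by the elements
$ma\uz\ot a\uo$. So by the first identity in \eqref{th}, the image of
$\Theta_\lambda$ lies in $M\co A$, for any $\lambda\in\Lambda$. The second
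identity in \eqref{th} then gives $JM\subseteq M\co A$.

(iii)$\Rightarrow$(i) Condition (b) for the Galois extension $t(R)\subset H$
shows that ${}_tH$ is finitely generated and projective.
\qed

Projectivity on the other side depends on the map $\beta$.

\begin{lemma}\label{psi}
If $\beta$ is bijective and $H_s$ and $H_t$ are flat, then $\psi_X$ is
bijective for every comodule $X$.
\end{lemma}
\pr For a comodule of the form $Y\ot_RH$, with coaction $Y\ot\gamma$, the map
$\psi$ is isomorphic to $Y\ot_R\beta$. Any comodule $X$ is the kernel of the
morphism $\tau\ot H-X\ot\gamma$ between two such comodules. Both functors
$H\ot_R-$ and $-\ot_RH$ preserve this kernel.
\qed

\begin{prop}\label{right}
Let $H$ be a $\times_R$-Hopf algebra such that $H_t$ is finitely generated and
projective and ${}_tH$ is flat. Then the following are equivalent.

{\em (i)} In every Galois extension $B\subset A$, the right $B$-module $A$ is
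flat.

{\em (ii)} The map $\beta$ is surjective and $I=R$.

{\em (iii)} In every Galois extension $B\subset A$, the right $B$-module $A$ is
finitely generated and projective.

{\em (iv)} The map $\beta$ is bijective, and $H_s$ and ${}_sH$ are finitely
generated and projective.
\end{prop}
\pr (i)$\Rightarrow$(ii) For a comodule $X$, consider the $E$-bimodule
$M:=E(X)\oplus E$ and the comodule algebra $A:=E\oplus M$, in which $M^2=0$. It
is Galois by Lemma \ref{E} and Theorem \ref{left}. Its coinvariants are
$B=E\co\oplus M\co$. By flatness, the multiplication map
$$\big(E\oplus M/EM\co\big)\ot_{E\co}M\co\ \simeq\ A\ot_BM\co\ \to\ A$$
is injective. It vanishes on the summand $(M/EM\co)\ot_{E\co}M\co$, which is
therefore zero. Since $E\co$ is a direct summand of $M\co$, we get $M=EM\co$.
Hence $X=eE(X)e$ is the sum of the images of the colinear maps $V'=eE\to X$,
$w\mapsto wne$, for $n\in E(X)\co$. That is, every comodule is a quotient of a
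direct sum of copies of $\Hb$ and $R$.

Both $\psi_{\Hb}$ and $\psi_R$ are bijective, so $\psi_X$ is surjective for all
$X$. In particular, $\beta$ is surjective. Furthermore, $\pi\in U$ is a sum of
values of colinear maps $\Hb\to U$ and $R\to U$. Compose these maps with the
colinear map $U\to R$, $u\mapsto u(1)$, which takes $\pi$ to $1$. The composites
$\Hb\to R$ belong to $\Lambda$ by Lemma \ref{dual} (2). The composites $R\to R$
have the form $r\mapsto r\lambda(1)$, with $\lambda\in\Lambda$. Thus $1\in I$.

(ii)$\Rightarrow$(iii) and (iv) The canonical map of $\Hb$ is surjective by
Lemma \ref{bar} (3). Theorem \ref{left}, applied to $\Hb$, shows that $\beta$ is
bijective and $H_s$ is finitely generated and projective. So $\psi_U$ is
bijective by Lemma \ref{psi}. Write $1=\sum_j\lambda_j(h_j)$ with
$\lambda_j\in\Lambda$, and
$$\pi\ot h_j=\psi_U\Big(\sum_lg_{jl}\ot w_{jl}\Big),\qquad
g_{jl}\in H,\ w_{jl}\in U.$$
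Let $B\subset A$ be Galois and $a\in A$. Naturality of $\psi$ with respect to
$p_a:U\to A$ gives $a\ot h_j=\psi_A(\sum_lg_{jl}\ot\wh{w_{jl}}(a))$. Apply
$A\ot\lambda_j$ and sum over $j$. If
$\can(\sum_ix_{jli}\ot y_{jli})=1\ot g_{jl}$, then by \eqref{xy} the result is
$$a=\sum_{j,l,i}x_{jli}\,\wh{\lambda_j}\big(y_{jli}\,\wh{w_{jl}}(a)\big).$$
The maps $a\mapsto\wh{\lambda_j}(y_{jli}\wh{w_{jl}}(a))$ are right $B$-linear
with values in $B$, so we have found a finite dual basis. This proves (iii).
Taking $A=\Hb$ shows that ${}_sH$ is finitely generated and projective, which
completes the proof of (iv).

(iii)$\Rightarrow$(i) is clear.

(iv)$\Rightarrow$(ii) Theorem \ref{left} applies to $H_{cop}$ and gives
$J_{cop}=R$. Hence $I=R$ by Lemma \ref{tilde}.
\qed

Let us say that the {\em Kreimer-Takeuchi theorem holds} for a right bialgebroid
$H$ if every $H$-extension $B\subset A$ with a surjective canonical map is
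Galois, with $A$ finitely generated and projective over $B$ on both sides. The
next theorem makes no finiteness assumption. Its only hypothesis is that $H$
itself is one of the extensions in question.

\begin{theorem}\label{full}
Let $H$ be a right bialgebroid for which $\alpha$ is surjective. The
Kreimer-Takeuchi theorem holds for $H$ if and only if $\alpha$ and $\beta$ are
bijective and the modules $H_s$, $H_t$, ${}_sH$ and ${}_tH$ are finitely
generated and projective.
\end{theorem}
\pr The conditions are sufficient by Theorem \ref{left} and Proposition
\ref{right}. Conversely, apply the Kreimer-Takeuchi theorem to $t(R)\subset H$.
We see that $\alpha$ is bijective and that $H_t$ and ${}_tH$ are finitely
generated and projective. The remaining conditions follow by Proposition
\ref{right}.
\qed

In finite dimensions, and under left-right symmetric assumptions, the criteria
of Theorems \ref{crit}, \ref{left} and \ref{full} coincide.

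\begin{cor}\label{fd}
Let $H$ be a finite dimensional right bialgebroid over a field $k$, such that
$\alpha$ and $\beta$ are bijective and $H_s$ and $H_t$ are projective. Then the
following are equivalent.

{\em (i)} Every $H$-extension with a surjective canonical map is Galois.

{\em (ii)} The module ${}_tH$ is projective.

{\em (iii)} The Kreimer-Takeuchi theorem holds for $H$.
\end{cor}
\pr We claim that any idempotent $\varepsilon\in Z\cap I$ belongs to $J$.

For $\lambda\in\Lambda$, the map $\Hb\to U$, $g\mapsto\lambda_g$ is colinear.
Indeed, $\lambda(t(r)h)=\lambda(h)r$ because $\lambda$ is coinvariant, and
$\wh{\lambda_g}(x)=g^-t(\lambda_{g^+}(x))$ for $x\in H$ by \eqref{xy}. Since
$\psi_U$ is surjective by Lemma \ref{psi}, $UI$ is spanned by the elements
$u\uz\lambda(gu\uo)=p_u(\lambda_g)$. These are values of colinear maps
$\Hb\to U$.

Multiplication by $\varepsilon$ on either side is a colinear projection on any
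comodule. Thus the projective comodule $\varepsilon U\varepsilon\subseteq UI$ is
a quotient, hence a direct summand, of a finite direct sum of copies of
$\varepsilon\Hb\varepsilon$. By Lemma \ref{dual} (2), transposition is an
anti-isomorphism between the endomorphism algebras of the comodules $U$ and
$\Hb$. It matches the two projections $x\mapsto\varepsilon x\varepsilon$. So
$\varepsilon U\varepsilon$ and $\varepsilon\Hb\varepsilon$ have equally many
isomorphism classes of indecomposable summands. By the Krull-Schmidt theorem
these classes are the same, and $\varepsilon\Hb\varepsilon$ is projective. Its
inclusion in $\Hb$ therefore factorizes through the map $p$ of Lemma \ref{dual}
(3). Hence its coinvariant element $s(\varepsilon)$ lies in $s(J)$, proving the
claim.

(i)$\Rightarrow$(ii) The algebra $Z$ is a finite product of local algebras. Over
a commutative local algebra, the tensor product of two non-zero finitely
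generated modules is non-zero. So by Theorem \ref{crit}, each primitive
idempotent of $Z$ lies in $I$ or in $J$. By the claim $J=R$, and Theorem
\ref{left} applies.

(ii)$\Rightarrow$(iii) We have $1\in J\subseteq I_{cop}$. The claim for
$H_{cop}$ gives $J_{cop}=R$, so ${}_sH$ is projective by Theorem \ref{left}. Now
use Theorem \ref{full}.

(iii)$\Rightarrow$(i) is clear.
\qed

We do not know whether, in the generality of Theorem \ref{crit}, the condition
$R/I\ot_ZR/J=0$ is strictly weaker than $J=R$. Both conditions can fail, as the
following example shows.

\begin{ex}\label{ex}\rm
Let $R$ be a finite dimensional algebra over a field $k$. The algebra $H$ of
$k$-linear endomorphisms of $R$, acting on the right as $x\mapsto x\ra h$, is a
right bialgebroid, cf.\ (\cite{Lu}, Section 3). The maps $s$ and $t$ are given by
right and left multiplication, $\pi(h)=1\ra h$, and $\gamma$ is determined by
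$(x\ra h\ui)(y\ra h\uii)=(xy)\ra h$. For a right $R$-module $M$, identify
$M\ot_RH$ with $\Hom_k(R,M)$, letting $m\ot h$ act as $x\mapsto m(x\ra h)$. Then
a comodule is just an $R$-bimodule, with $\tau(m)(x)=xm$. A comodule algebra is
an $R$-ring $A$, its coinvariant subalgebra $B$ is the centralizer of $R$, and
$$\can:A\ot_BA\to\Hom_k(R,A),\qquad\can(a\ot a')(x)=axa' .$$

Let $A$ be a full matrix algebra containing $R$. Every $A$-bimodule is a direct
sum of copies of $A$, and the functor ${}_A\Hom_A(-,A)$ takes $\can$ to the
inclusion of $R$ in its double centralizer. Thus $\can$ is surjective, and it is
bijective if and only if $R$ is its own double centralizer. This is the case for
$A=H$, so $\alpha$ is bijective. Replacing $R$ by $R^{op}$, we see that $\beta$
is bijective too.

The modules $H_s$ and $H_t$ are free, while ${}_tH$ is a direct sum of copies of
$\Hom_k(R,k)$. By Corollary \ref{fd}, {\em every surjective canonical map is
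bijective if and only if $R$ is self-injective}.

For instance, let $R$ consist of the upper triangular matrices in $A=M_2(k)$.
Then $\dim H=9$ and $B=k$. The canonical map is a surjection from a space of
dimension $16$ onto a space of dimension $12$.
\end{ex}

\section{Hopf algebroid extensions}\label{sec:hgd}

Let $\calH=(\calH_L,\calH_R,S)$ be a Hopf algebroid in the sense of (\cite{Gal},
Definition 2.2). We keep the above notation for the right bialgebroid
$\calH_R=(H,R,s,t,\gamma,\pi)$. The left bialgebroid is
$\calH_L=(H,L,s_L,t_L,\gamma_L,\pi_L)$. Its coproduct and coactions are written
with lower indices. Recall that $s_L(L)=t(R)$, $t_L(L)=s(R)$, and
\begin{equation}\label{S}
\begin{gathered}
S(t_L(l)ht(r))=s(r)S(h)s_L(l),\\
S(h_{(1)})h_{(2)}=s(\pi(h)),\qquad h\ui S(h\uii)=s_L(\pi_L(h)).
\end{gathered}
\end{equation}
By (\cite{Gal}, Example 3.6), $\calH_R$ is a $\times_R$-Hopf algebra with
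$h^-\ot h^+=S(h_{(1)})\ot h_{(2)}$. Our modules $H_t$ and ${}_tH$ are those
called ${}^RH$ and ${}_LH$ in \cite{Gal}.

An {\em $\calH$-comodule} has a right coaction of each of $\calH_L$ and
$\calH_R$, either one colinear with respect to the other. If $H_t$ and ${}_tH$
are flat, then the forgetful functors from $\calH$-comodules to
$\calH_R$-comodules and to $\calH_L$-comodules are isomorphisms of monoidal
categories (\cite{BB}, arXiv version, Theorems 2.5 and 2.7, and Example 2.6
(1)). Here all monoidal products are taken over $R\simeq L^{op}$. In this case
the three notions of a comodule algebra agree, and so do the notions of
coinvariants. So we may speak of an {\em $\calH$-extension} $B\subset A$.

For such an extension, $B^{op}\subset A^{op}$ is an extension by the right
bialgebroid $(\calH_L)^{op}$. If ${}_tH$ is finitely generated and projective,
we write (s$'$) and (a$'$)--(e$'$) for the conditions of Section \ref{ss:Mor}
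applied to it. Thus (s$'$) and (a$'$) mean surjectivity and bijectivity of
$$\can_L:A\ot_BA\to A\ot_LH,\qquad a\ot a'\mapsto a\lz a'\ot a\lo .$$
Condition (b$'$) refers to the right $B$-module $A$, and (c$'$) says that
$M=AM\co$ for every left $A$-module $M$ in the category of comodules. Conditions
(a$'$)--(e$'$) are the remaining five conditions of (\cite{Gal}, Theorem 5.4).

\begin{theorem}\label{hgd}
Let $\calH$ be a Hopf algebroid such that $H_t$ is finitely generated and
projective and ${}_tH$ is flat. Then ${}_tH$ is finitely generated and
projective, and for any $\calH$-extension $B\subset A$ the following hold.

{\em (1)} Conditions {\em (s)} and {\em (a)--(e)} are equivalent.

{\em (2)} Conditions {\em (s$'$)} and {\em (a$'$)--(e$'$)} are equivalent.

{\em (3)} The conditions in {\em (2)} hold if and only if those in {\em (1)}
hold and $A\ot S:A\ot_RH\to A\ot_sH$ is surjective.

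\noindent
Moreover, the following properties of $\calH$ are equivalent.

{\em (i)} $S$ is bijective.

{\em (ii)} $S$ is surjective.

{\em (iii)} All twelve conditions are equivalent, for every $\calH$-extension.

{\em (iv)} In every $\calH_R$-Galois extension $B\subset A$, the right
$B$-module $A$ is flat.
\end{theorem}
\pr The claim about ${}_tH$, part (1), and the equality $J=R$ follow from
Theorem \ref{left}.

(2) For any comodule $M$, the maps
\begin{align*}
\kappa_M&:M\ot_sH\to M\ot_LH,& m\ot h&\mapsto m\lz\ot m\lo h,\\
\kappa_M'&:M\ot_LH\to M\ot_sH,& m\ot h&\mapsto m\uz\ot S(m\uo)h
\end{align*}
are mutually inverse. Indeed, by the compatibility of the coactions and
\eqref{S},
\begin{align*}
\kappa_M\kappa_M'(m\ot h)&=m\lz\ot(m\lo)\ui S\big((m\lo)\uii\big)h=m\ot h,\\
\kappa_M'\kappa_M(m\ot h)&=m\uz\ot S\big((m\uo)_{(1)}\big)(m\uo)_{(2)}h=m\ot h.
\end{align*}
As $\gamma_L$ is multiplicative, $\kappa_M$ is $\calH_L$-colinear from the
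monoidal product $M\ot_sH$ to $M\ot_LH$ with coaction $M\ot\gamma_L$. In the
latter comodule the elements $m\ot1$ are coinvariant.

Now let $M$ be a left $A$-module in the category of comodules. Then so is
$M\ot_sH$, and $\kappa_M$ is $A$-linear for the action
$a(m\ot h)=a\lz m\ot a\lo h$ on $M\ot_LH$. Assume (s$'$). If
$\can_L(\sum x_i\ot y_i)=1\ot h$, then $m\ot h=\sum x_i(y_im\ot1)$. So
$M\ot_LH$, and hence $M\ot_sH$, is generated over $A$ by its coinvariants. By
Lemma \ref{tilde}, the $A$-linear maps $M\ot\lt:M\ot_sH\to M$, for
$\lambda\in\Lambda$, are colinear. Their images span $MJ=M$. Thus $M=AM\co$,
which is (c$'$). Part (2) follows by Proposition \ref{Mor}.

(3) Assume (c$'$) and take $M=A\ot_R\Hb$. By Lemma \ref{bar} (2),
$A\ot_RH=A\tau(A)$, which is (s). So the conditions in (2) imply those in (1).
The rest follows from the identity
$$\can_L=\kappa_A\circ(A\ot S)\circ\can ,$$
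cf.\ the proof of (\cite{Gal}, Lemma 3.3). It holds because both sides are left
$A$-linear and take $1\ot a$ to $a\ot1$.

Finally, (i)$\Rightarrow$(ii) is clear, (ii)$\Rightarrow$(iii) follows from part
(3), and (iii)$\Rightarrow$(iv) follows from (b$'$). Assume (iv). Then $\beta$
is bijective by Proposition \ref{right}. For $h,g\in H$,
$$\alpha^{-1}\beta(h\ot g)=h^-\ot h^+g=(S\ot_LH)\big(\kappa_H(h\ot g)\big),$$
so $S\ot_LH$ is bijective. Via $s_L$ and $\pi_L$, the left $L$-module $L$ is a
direct summand of $H$. Hence $S$ is bijective.
\qed

By Theorem \ref{left}, flatness of ${}_tH$ is necessary already for part (1). It
holds for every finitely generated projective Hopf algebroid in the sense of
\cite{Gal}. For all of these, whatever their antipode, either canonical map of
an arbitrary comodule algebra is therefore bijective as soon as it is
surjective.

\end{document}
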